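\documentclass[10pt]{iopart}
\usepackage{iopams}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cB{{\cal B}}
\def\cK{{\cal K}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\square$\medskip}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Completeness of Killing charges]{Completeness of Killing charges
in black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grant and Flanagan showed by a numerical example that the Carter constant
does not extend to a conservation law for general stress-energy tensors.
We classify the conservation laws that do exist. In any globally
hyperbolic spacetime, a quantity conserved by all matter obeying the
dominant energy condition is a function of the Killing charges, except
possibly on pure null dust. It need not be assumed linear, continuous or
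local in space. For systems of massive particles, conservation in
two-body decays already forces this conclusion. In the Kerr spacetime,
for every spin, we prove more: any finite system of stably bound
particles can be turned into any other with the same Killing charges, by
finitely many collisions among particles of positive mass.
\end{abstract}
\maketitle

Interactions destroy most constants of motion. Each molecule of an ideal
gas has its own conserved momentum, but once the molecules collide only a
few totals survive. Kinetic theory finds these survivors by assuming that
they are sums over the molecules.

This note asks what survives for test matter in a curved spacetime when
no such assumption is made. The main example is the Kerr spacetime, of
mass $M$ and spin parameter $a$. A free particle there conserves its rest
mass $m$, energy $E$, axial angular momentum $L$ and Carter constant $K$
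\cite{Carter68}. Only $E$ and $L$ come from Killing vectors. The constant
$K=K_{ab}p^ap^b$ comes from a Killing tensor \cite{WP}, and is not
expected to be additive.

Earlier work bears on the question in several ways:
\begin{itemize}
\item Grant and Flanagan \cite{GF15} asked whether some conserved
functional of the stress-energy tensor reduces to $K$ for one particle.
They answered no, by finding numerically a particle that splits and
recombines with a different $K$. Their displayed example has $a=0.84M$,
and further examples exclude the Killing tensors
$K_{ab}+\lambda g_{ab}$. Witzany \cite{Witzany} later built a conserved
current from $T_{ab}$ and the Killing--Yano tensor; it is the divergence
of an antisymmetric tensor.

\item Analogues of $K$ exist for special kinds of matter. These include
spinning bodies \cite{Rudiger,CDV,RID} and free scalar, electromagnetic
and linearized gravitational fields \cite{Carter77,GFem,GFgrav}. There
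are also flux-balance laws for action variables \cite{GM}.

\item Harte \cite{Harte} determined the forces and torques available to
an extended body in Kerr at quadrupole order. At that order there are
constraints that do not come from Killing vectors.

\item Additive collision invariants are classical in relativistic kinetic
theory. They are affine in the momentum, and constancy along geodesics
then gives Killing's equation \cite{Ehlers}.

\item Hintz \cite{Hintz} proved that on a globally hyperbolic vacuum
spacetime, a smooth conserved tensor with spatially compact support and
vanishing Killing charges is the linearized Einstein tensor of a
spatially compact perturbation. Cutting off that perturbation in time
interpolates between any two smooth conserved tensors with equal charges.
This gives the analogue of Result~\ref{res1} below for smooth matter with
no energy condition, but the interpolation may have negative energy.
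\end{itemize}

We now state the problem precisely. Let $\cM$ be a connected globally
hyperbolic spacetime, and let $t$ be a smooth time function with timelike
gradient whose level sets $\Sigma$ are Cauchy surfaces \cite{BS}. By
{\it matter} we mean a conserved symmetric tensor $T^{ab}$ that obeys the
dominant energy condition and has compact support in each slab
$t_1\le t\le t_2$. Its components may be measures, so point particles are
included. Each Killing vector $\xi^a$ gives a charge
\be
P_\xi[T]=\int_{\cM}T^{ab}\xi_a\nabla_b\chi ,
\label{charge}
\ee
where $\chi(t)$ is any smooth step from $0$ to $1$. For a particle this
is $\xi_ap^a$.

A {\it conservation law} for a class of matter assigns to each $T$ in the
class a quantity $\cK_\Sigma[T]$ that is (i) determined by $T$ in an
arbitrarily small neighbourhood of $\Sigma$, and (ii) independent of
$\Sigma$. We assume nothing else about $\cK$. Every function of the
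charges (\ref{charge}) is a conservation law, and our first result is the
converse.

\begin{result}\label{res1}
(a) Suppose that $\cK$ is a conservation law for finite systems of
massive particles that fall freely, apart from at most one two-body
decay. Then $\cK$ has the same value on any two nonempty free systems
with the same Killing charges.

(b) Suppose that $\cK$ is a conservation law for all matter. Then
$\cK[T]=\cK[T']$ whenever $T$ and $T'$ have the same Killing charges and
neither is zero or pure null dust.\footnote{Pure null dust means that
$T^{ab}$ is a positive multiple of the square of a null vector almost
everywhere. The exception is needed. In flat spacetime, matter with null
total momentum is a parallel beam of null dust, and its whole transverse
profile is conserved. Assigning that profile to such beams, and zero to
all other matter, is a conservation law.}
\end{result}

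In the Kerr exterior with $a\ne0$ the Killing vectors are spanned by
$\partial_t$ and $\partial_\phi$ \cite{ONeill}. So a constant of geodesic
motion extends to a conservation law if and only if it is a function of
$E$ and $L$ alone. This excludes $K$ at every nonzero spin, since $K$ can
be varied at fixed $m$, $E$ and $L$ [see (\ref{Theta})]. It equally
excludes every other function of $m$, $E$, $L$ and $K$ that depends on
$m$ or $K$. For $a=0$, $K$ is the square of the angular momentum vector
and does extend.

Result~\ref{res1} does not say that one state can evolve into the other.
In flat spacetime, for instance, the fragments of a decay can never be
reassembled by collisions.\footnote{In the rest frame,
$\sum{\bf p}\cdot{\bf x}$ is unchanged by collisions and increases
between them unless all particles are at rest.} Near a black hole there
is no such obstruction. Call a particle in the Kerr exterior {\it stably
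bound} if its radial motion is confined between two barriers of the
radial potential, as defined in \ref{kerr}.

\begin{result}\label{res2}
Let $M>0$ and $|a|\le M$, and let $S$ and $S'$ be nonempty finite systems
of stably bound particles with the same Killing charges. Then there is a
process that coincides with $S$ at early times and with $S'$ at late
times, in which finitely many particles of positive mass fall freely
between finitely many collisions that conserve four-momentum. All the
collisions can be placed after any given time.
\end{result}

Here a collision may have any number of incoming and outgoing particles.
The final worldlines are prescribed exactly, including their orbital
phases. For example, take $a\ne0$ and a stably bound eccentric equatorial
orbit. Raising $K$ at fixed $m$, $E$ and $L$ brings the radial turning
points together, until the orbit is inclined and spherical. A particle
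can be converted from any member of this family to any other.

Both results rest on one algebraic argument, which we now give. We
identify a particle, that is, an inextendible timelike geodesic with a
positive mass, with its stress-energy tensor. Systems of particles can
then be added and multiplied by positive numbers. The segment of a
particle that starts at $y$ with momentum $p$ and ends at $z$ with
momentum $q$ has divergence
\be
\nabla_aT^{ab}=p^b\delta_y-q^b\delta_z .
\label{div}
\ee
In a convex normal neighbourhood put $k(y,z)=\exp_y^{-1}z$. If $y$ and
$z$ are timelike separated, in either order, let $[y,z]$ be the segment
between them with affine length one. Its divergence is
$k(y,z)\delta_y+k(z,y)\delta_z$.

A {\it chain} is a finite linear combination of segments, which may be
infinite at one or both ends. It is {\it positive} if no coefficient is
negative. A process of the kind in Result~\ref{res2} is a positive chain
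with zero divergence. A {\it load} is a finite sum $\sum v_i\delta_{x_i}$
of vectors at points. It is {\it balanced} if
$\sum v_i\cdot\xi(x_i)=0$ for every Killing vector $\xi$. Integration by
parts shows that the divergence of a compactly supported chain is
balanced.

Let $\cB$ be a nonempty open set of future timelike momenta, invariant
under rescaling and under the geodesic flow. Assume that its projection
$\Omega\subset\cM$ is connected, and that every Killing vector of
$\Omega$ extends to $\cM$. For Result~\ref{res1} we take $\cB$ to be all
future timelike momenta. The first lemma is a curved-space form of the
duality between loads and infinitesimal motions in the statics of
frameworks \cite{Izmestiev}.

\begin{lemma}\label{loads}
Let $U\subset\Omega$ be open. A load on $U$ that is orthogonal to all
Killing vectors of $U$ is the divergence of a linear combination of
compact segments in $U$ with momenta in $\cB$.
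\end{lemma}

\proof If not, some linear functional on the vector space of loads on $U$
vanishes on all these divergences but not on the given load. Such a
functional is a covector field $X$, about whose regularity we know
nothing so far. By (\ref{div}), $X\cdot p$ has the same value at both
ends of each of the segments. Given $x\in U$, choose a basis of short
vectors $h_j\in\cB$ at $x$ and put $y_j=\exp_xh_j$. For $z$ near $x$ the
vectors $k(z,y_j)$ form a basis and lie in $\cB$, and
\be
X(z)\cdot k(z,y_j)=-X(y_j)\cdot k(y_j,z).
\ee
The right side is smooth in $z$, so $X$ is smooth. Differentiating along
geodesics now gives $p^ap^b\nabla_aX_b=0$ for an open set of $p$ at each
point. Thus $X$ is a Killing vector of $U$, which is a contradiction.\qed

Next consider systems of free particles with momenta in $\cB$. A {\it
replacement} exchanges a group of particles passing through one point for
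another group through that point with the same total momentum. Write
$S\sim S'$ if finitely many replacements lead from $S$ to $S'$. A
replacement acts on whole geodesics, so no time ordering of the points is
implied. The relation $\sim$ is an equivalence, and it respects addition
and positive scaling.

\begin{lemma}\label{equiv}
If $S$ and $S'$ are nonempty and have the same Killing charges, then
$S\sim S'$.
\end{lemma}

\proof We first show that there is a system $C$, a catalyst, with
\be
S+C\sim S'+C .
\label{catalyst}
\ee
Mark one point on each particle. The momenta at the marked points define
loads $f$ for $S$ and $f'$ for $S'$, and $f-f'$ is balanced. By
Lemma~\ref{loads},
\be
f+\sum_jq_j\delta_{z_j}=f'+\sum_jp_j\delta_{y_j},
\label{match}
\ee
where $(y_j,p_j)$ and $(z_j,q_j)$ are two points on a single particle
$C_j$, with their momenta. (A negative coefficient merely interchanges
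the two points.) Put $C=\sum C_j$. The two sides of (\ref{match}) sort
the particles of $S+C$ and of $S'+C$ into groups, one for each point,
with equal total momenta. One replacement at each point gives
(\ref{catalyst}).

Second, we show that for all small $\epsilon>0$ there are systems $W$ and
$W'$ with
\be
S\sim\epsilon C+W,\qquad S'\sim\epsilon C+W' .
\label{extract}
\ee
If two particles cross with momenta $p$ and $q$, then
$p-\epsilon q\in\cB$ for small $\epsilon$. So a small multiple of the
second particle can be split off from the first. Repeating this, a small
multiple of any particle reached by finitely many crossings can be split
off from $S$. All points near a given $x\in\Omega$ are joined to one
common point by segments with momenta in $\cB$. Hence the points lying on
reachable particles form an open and closed subset of $\Omega$, and every
particle is reachable. Dividing $S$ into equal parts, one for each $C_j$,
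gives (\ref{extract}), and likewise for $S'$.

Third, we remove the catalyst.\footnote{Scaling down a catalyst is a
familiar device in axiomatic thermodynamics \cite{LY} and in resource
theories \cite{Fritz}.} Take $\epsilon=1/n$ with $n$ a large integer.
Dividing (\ref{catalyst}) by $n$ and applying it $n$ times gives
$S+\epsilon C\sim S'+\epsilon C$. Therefore
\begin{eqnarray}
2S\sim S+\epsilon C+W\sim S'+\epsilon C+W\sim S+S', \nonumber\\
2S'\sim S'+\epsilon C+W'\sim S+\epsilon C+W'\sim S+S',
\label{cancel}
\end{eqnarray}
and so $S\sim S'$.\qed

Result~\ref{res1}(a) follows at once. Suppose that $S'$ is obtained from
$S$ by replacing one particle with two at a point $x$. The corresponding
decay agrees with $S$ before $x$ and with $S'$ after $x$, so
$\cK[S]=\cK[S']$ by (i) and (ii). When $\cB$ contains all future timelike
momenta, every replacement is composed of such steps and their inverses.
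Thus $\cK$ is constant on the classes of $\sim$, and Lemma~\ref{equiv}
applies. Part (b) uses the same three steps and is proved in
\ref{continuous}.

For Result~\ref{res2} we take $\cB$ to be the stably bound momenta, which
satisfy our assumptions by \ref{kerr}. Lemma~\ref{equiv} gives a finite
list of replacements leading from $S$ to $S'$, but their points need not
occur in the right time order. In \ref{ordering} we use the recurrence of
bound orbits to show that the effect of any one replacement can be
produced by a process that starts as late as we like. Running these
processes one after another, while the other particles fall freely,
proves Result~\ref{res2}.

To summarize, the failure of Carter conservation found in \cite{GF15} is
as complete as the symmetries allow. Around a spinning black hole,
collisions can erase everything about a stably bound system except $E$
and $L$. Result~\ref{res2} also excludes one-sided laws: a quantity that
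never decreases in collision processes is, on stably bound systems, a
function of $E$ and $L$. These statements concern test matter, and they
allow collisions that change rest masses. They do not restrict currents
built from a particular free field, such as those of \cite{GFgrav,GM},
and we give no bound on the number of collisions or on the time they
take.

\appendix

\section{Continuous matter}
\label{continuous}

We measure vectors with an auxiliary Riemannian metric. The following
lemma moves an arbitrary load to finitely many fixed points, which we
call anchors, using only positive masses.

\begin{lemma}\label{anchors}
Let $h_j$ be a basis of future timelike vectors at $x$, short enough that
the points $y_{\pm j}=\exp_x(\pm h_j)$ lie in a convex normal
neighbourhood of $x$. There are a neighbourhood $U$ of $x$, timelike
separated from these anchors, and a constant $c$, such that every vector
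$v$ at every $z\in U$ can be written as
\be
v=\sum_y w_y(z,v)\,k(z,y),\qquad 0\le w_y\le c|v| .
\ee
The sum is over the anchors, and the $w_y$ are continuous. The same $U$
and $c$ work after any sufficiently small displacement of the anchors.
\end{lemma}

\proof We have $k(x,y_{\pm j})=\pm h_j$. For $z$ near $x$ and slightly
displaced anchors, the vectors $k(z,y)$ pointing to the future anchors
therefore form a basis, and there is a relation
$\sum_y\lambda_yk(z,y)=0$ with every $\lambda_y$ close to $1$. Expand $v$
in the basis and add $c'|v|$ times this relation, with $c'$ a large
constant.\qed

We now prove Result~\ref{res1}(b). Let $\approx$ be the equivalence
relation on matter generated by the following rule: $T\approx T'$ if some
matter agrees with $T$ at early times and with $T'$ at late times. Then
$\cK$ is constant on its classes. The relation respects addition and
positive scaling, and $S\sim S'$ implies $S\approx S'$. By the argument
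leading to (\ref{cancel}), it is enough to establish the analogues of
(\ref{catalyst}) and (\ref{extract}).

For (\ref{catalyst}), let $\chi(t)$ be a nondecreasing smooth step. The
tensor $T_\chi=(1-\chi)T+\chi T'$ obeys the energy condition. Its
divergence $f^b=(T'-T)^{ab}\nabla_a\chi$ is a vector-valued measure of
compact support. It is orthogonal to the Killing vectors because the
charges agree. Write $f=v\nu$ with $|v|=1$ and $\nu$ a finite positive
measure. Partition the support into finitely many Borel sets, each inside
a neighbourhood given by Lemma~\ref{anchors}, and use the corresponding
anchors on each set to define
\be
Z=\int\sum_yw_y(z,-v(z))\,[z,y]\,\rmd\nu(z).
\ee
This tensor has compact support and obeys the energy condition. Its
divergence is $-f+f_0$, where $f_0$ is a load on the finite set of
anchors, and so $f_0$ is balanced. By Lemma~\ref{loads} there is a
compactly supported chain $Z_0$ with divergence $-f_0$. Let $C$ consist
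of the particles that extend the negative terms of $Z_0$, so that $Z_0+C$
is positive. Then $T_\chi+Z+Z_0+C$ is matter, and it shows that
$T+C\approx T'+C$.

For (\ref{extract}), it suffices to show that $T\approx T_0+A$ for some
matter $T_0$ and massive particle $A$, since $A\sim\epsilon C+W$. By the
energy condition, $J^a=T^{ab}\nabla_bt$ is future causal. At a point
where the density of $J$ is null, $T^{ab}J_b$ is causal and orthogonal to
the timelike vector $\nabla t$, so it vanishes. The image of $T^{ab}$ is
then spanned by causal vectors orthogonal to $J$, which forces
$T^{ab}\propto J^aJ^b$. As $T$ is neither zero nor pure null dust, we can
therefore choose $\chi$ so that $\chi'J=v\nu$, with $|v|=1$, has $v$
timelike on a set of positive $\nu$-measure.

The divergence of $(1-\chi)T$ is $-v\nu$. Cancel it by adding the
$\nu$-integral of the future geodesic rays that leave each point $z$ with
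momentum $v(z)$. These initial data lie in a compact set. By global
hyperbolicity the integral is a locally finite measure with compact
support in each slab, and it remains so if the geodesics are extended to
the past.

Choose a timelike $(z_0,v_0)$ for which every neighbourhood contains
$(z,v(z))$ for a set of $z$ of positive measure. Let $y$ lie slightly to
the future of $z_0$, and let $F$ be this set for a small neighbourhood.
For $z\in F$, replace the ray of momentum $v$ by the segment $\mu[z,y]$
together with a ray of momentum $v-\mu k(z,y)$. The latter is future
timelike if $\mu>0$ is small. The segments bring to $y$ the future
timelike momentum $-\mu\int_Fk(y,z)\,\rmd\nu(z)$, which we let a single
particle $A$ carry away. The result is matter that equals $T$ at early
times and $T_0+A$ at late times, where $T_0$ is a superposition of free
geodesics. The same construction applies to $T'$, which completes the
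proof.

\section{Stably bound orbits}
\label{kerr}

We use Boyer--Lindquist coordinates in the exterior $r>r_+$, with
$\Delta=r^2-2Mr+a^2$. In Mino time $\lambda$ the geodesic equations are
\cite{Carter68,Mino}
\begin{eqnarray}
\fl (\rmd r/\rmd\lambda)^2=R(r)=[(r^2+a^2)E-aL]^2-\Delta(m^2r^2+K),
\label{R}\\
\fl (\rmd\theta/\rmd\lambda)^2=p_\theta^2=\Theta(\theta)
=K-(L-aE)^2-\cos^2\theta\,[a^2(m^2-E^2)+L^2/\sin^2\theta].
\label{Theta}
\end{eqnarray}
Each of $\rmd t/\rmd\lambda$ and $\rmd\phi/\rmd\lambda$ is a function of
$r$ plus a function of $\theta$, and $K\ge0$.

A future timelike momentum at radius $r$ is stably bound if
\be
R(r_1)<0\quad\mbox{and}\quad R(r_2)<0\quad
\mbox{for some}\quad r_+<r_1<r<r_2 .
\ee
The set $\cB$ of these momenta is open. It is invariant under rescaling,
the geodesic flow, and the time translations
$\psi_\tau:t\mapsto t+\tau$. We say that two particles are close if their
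positions and momenta at $t=0$ are close, and we compare systems particle
by particle.

\begin{lemma}\label{bound}
(a) The projection $\Omega$ of $\cB$ is connected. (b) For any finite
stably bound system $S$ there are times $\tau\to+\infty$, and also times
$\tau\to-\infty$, along which $\psi_\tau S\to S$.
\end{lemma}

\proof Since $R(r_+)\ge0$, the polynomial $R$ has a root in $[r_+,r_1)$
and at least two in $(r_1,r_2)$, counting multiplicity. If $E^2\ge m^2$
it has a fourth beyond $r_2$. This is impossible: $R$ is then either a
cubic, or a quartic whose roots sum to $-2Mm^2/(E^2-m^2)<0$. So
$E^2<m^2$, a familiar property of bound orbits \cite{Wilkins}. It follows
that $R\to-\infty$ as $r\to\pm\infty$, so two roots lie below $r_1$ and
exactly two lie in $(r_1,r_2)$. Also $E\ne0$, since otherwise $R$ would
be decreasing for $r>r_+$.

(a) The set $\Omega$ is open and invariant under translations in $t$ and
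$\phi$. Start from a point of $\Omega$ off the axis, at radius $r_0$.
Since $\Theta$ does not decrease towards the equator, we can move to the
equator within $\Omega$, keeping $r_0$ and the constants of motion fixed.
Now lower $m$ to $m'>|E|$ and raise $K$ by $(m^2-m'^2)r_1^2$. This
increases $\Theta(\pi/2)$ and adds $(m^2-m'^2)\Delta(r^2-r_1^2)$ to $R$.
The barrier at $r_1$ is unchanged and $R$ is still negative at large $r$,
so the momentum stays in $\cB$.

In the limit $m'\to|E|$, $R$ becomes a cubic with positive leading
coefficient. It is positive at $r_0$ and has two roots below $r_0$, so it
is positive on $[r_0,\infty)$. For $m'$ close to $|E|$ the orbit
therefore reaches any prescribed radius beyond $r_0$. Hence $\Omega$
contains the whole equatorial ray $r\ge r_0$. Any two such rays overlap
after translation in $t$ and $\phi$, so $\Omega$ is connected.

(b) This is the usual quasi-periodicity of bound orbits \cite{DH}; we
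check that it covers all of $\cB$. The two roots in $(r_1,r_2)$ are
either simple or coincident, so $r(\lambda)$ is periodic or constant. For
$L\ne0$ the potential in (\ref{Theta}) is a single well, so
$\theta(\lambda)$ is periodic or constant. For $L=0$ we continue $\theta$
through the poles as an angle on a great circle. It then moves like a
pendulum, and is periodic modulo $2\pi$ unless $K=a^2m^2$. In that case
$R=(r^2+a^2)[E^2(r^2+a^2)-m^2\Delta]$ has at most two positive roots, so
the orbit is not in $\cB$.

Let $\Lambda_r$ and $\Lambda_\theta$ be periods of the two motions. Then
$t=\Gamma\lambda$ and $\phi=\Upsilon\lambda$ up to sums of functions with
these periods, where $\Gamma>0$. By Dirichlet's theorem there are
arbitrarily large $\tau$, of either sign, for which
$\tau/(\Gamma\Lambda_r)$, $\tau/(\Gamma\Lambda_\theta)$ and
$\Upsilon\tau/(2\pi\Gamma)$ are arbitrarily close to integers for all the
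particles at once. This proves (b).\qed

Finally, on a simply connected analytic spacetime every Killing vector of
a connected open subset extends to the whole spacetime
\cite{Nomizu,Chrusciel}. This applies to the Kerr exterior, so $\cB$
satisfies the assumptions made before Lemma~\ref{loads}. It also shows
that Lemma~\ref{loads} applies to every balanced load on a connected open
subset of $\Omega$.

\section{Putting the collisions in time order}
\label{ordering}

Fix $x\in\Omega$, and choose the origin of time so that $t(x)=0$. The
local constructions below take place in a convex normal neighbourhood of
$x$ inside the slab $|t|<1$. The size of a load $\sum v_i\delta_{x_i}$ is
$\sum|v_i|$.

We first build a catalyst that can absorb any small balanced load, even
if its orbits are slightly wrong. As in the theory of tensegrities
\cite{RW}, a background of strictly positive weights lets us make small
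corrections of either sign.

\begin{lemma}\label{station}
There are arbitrarily small neighbourhoods $U$ of $x$ with the following
property. There are a stably bound system $C$, all of whose particles
pass through $U$, and a number $\delta>0$, such that for every $\tilde C$
close enough to $C$ and every balanced load $f$ on $U$ of size less than
$\delta$, some positive chain has divergence $f$ and coincides with
$\tilde C$ for $|t|\ge1$.
\end{lemma}

\proof Apply Lemma~\ref{anchors} to a basis $h_j\in\cB$, and shrink $U$
to a connected subset of $\Omega$, as small as desired. Let $H_j$ be the
particle with momentum $h_j$ at $x$; it passes through the anchors
$y_{\pm j}$. For each anchor $y$, choose four points $b\in U$ such that
the $k(y,b)$ form a basis and
\be
k(y,x)=\sum_bc_{yb}\,k(y,b),\qquad c_{yb}>0 .
\label{fan}
\ee
This is possible because $k(y,\cdot)$ maps $U$ onto a neighbourhood of
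$k(y,x)\ne0$. Let $V$ be the finite set of all the points $b$.

Delete from each $H_j$ the part between $y_{-j}$ and $y_j$. This creates
a divergence $-k(y,x)\delta_y$ at each anchor, which we cancel by adding
$\sum c_{yb}[y,b]$. The remaining divergence is a load $f_0$ on $V$. It
is balanced, because we have altered $\sum H_j$ only in a compact set.

The balanced loads on $V$ form a finite-dimensional space. By
Lemma~\ref{loads} there are finitely many stably bound segments $e_i$ in
$U$, and linear functions $\gamma_i$ on this space, such that each
balanced load $g$ on $V$ is the divergence of $\sum\gamma_i(g)e_i$.
Increase the masses of the $e_i$ until $|\gamma_i(f_0)|<1$ for all $i$.
Let $G_i$ be the particle that extends $e_i$, and put
$C=\sum H_j+\sum G_i$.

Given $\tilde C=\sum\tilde H_j+\sum\tilde G_i$ and $f$, we modify
$\tilde C$ in four steps.
\begin{enumerate}
\item Reroute each $\tilde G_i$ along $e_i$. To do so, fix points of
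$G_i$ in $U$ just before and just after $e_i$, and take the points of
$\tilde G_i$ at the same two times. Replace the part of $\tilde G_i$
between them by $e_i$ and two connecting segments. Give the connecting
segments the weights for which nothing changes when $\tilde G_i=G_i$. The
resulting divergence is a load $f_1$ on $U$, whose size tends to zero as
$\tilde C\to C$.

\item Let $\tilde y_{\pm j}$ be the points of $\tilde H_j$ at the times
of $y_{\pm j}$, and delete the part of $\tilde H_j$ between them. Apply
Lemma~\ref{anchors} to each vector of the load $f-f_1$. This adds
segments to the displaced anchors $\tilde y$, with nonnegative weights,
so that the divergence in $U$ becomes $f$. The extra loads at the anchors
are bounded by a constant times the size of $f-f_1$.

\item Add the segments $[\tilde y,b]$, with the unique weights that
cancel the total load at each $\tilde y$. By (\ref{fan}) these weights
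are close to $c_{yb}$, and hence positive. The divergence is now
$f+\tilde f_0$, where $\tilde f_0$ is a load on $V$ close to $f_0$. The
total is balanced, because $\tilde C$ has been altered only in a compact
set. So $\tilde f_0$ is balanced.

\item Subtract $\sum\gamma_i(\tilde f_0)e_i$. Each $e_i$ is present with
weight one, and $|\gamma_i(\tilde f_0)|<1$ if $\delta$ is small and
$\tilde C$ is close to $C$. The chain stays positive, and its divergence
is $f$.\qed
\end{enumerate}

Write $S\to S'$ for a process that coincides with $S$ at early times and
with $S'$ at late times. The next lemma completes the proof of
Result~\ref{res2}.

\begin{lemma}\label{late}
Let $S$ and $S'$ be nonempty stably bound systems whose particles all
pass through $x$, with the same total momentum there. For every $t_0$
there is a process $S\to S'$ with all its collisions after $t_0$.
\end{lemma}

\proof Choose an event ${\cal P}$ on a particle of $S$ shortly before
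$x$, and an event ${\cal Q}$ on a particle of $S'$ shortly after $x$.
Apply Lemma~\ref{station} with $U$ so small that the geodesics joining
${\cal P}$ or ${\cal Q}$ to points of $U$ are all stably bound. We
construct three processes in the slab $|t|<1$, and then arrange them in
time.

{\it Emission.} Choose a point $z_i\in U$ on each particle of $C$, and
let $q_i$ be the momentum there. At ${\cal P}$, let the particle of $S$
emit fragments with momenta $\mu k({\cal P},z_i)$. For small $\mu>0$ the
recoiling particle is stably bound and still passes through $U$. At
$z_i$, let the fragment decay into a particle of momentum $\epsilon q_i$
and a remainder. For small $\epsilon>0$ the remainder is stably bound. We
obtain a process
\be
S\to\epsilon C+W,
\ee
where all particles of $W$ are stably bound and pass through $U$. With
$\mu$ and $\epsilon$ fixed, the construction persists under small changes
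of $S$ and $C$, and $W$ depends continuously on them.

{\it Absorption.} The same construction, run backwards in time from
${\cal Q}$, gives
\be
\epsilon C+W'\to S' .
\ee
We take $\epsilon$ small enough for both. Again the process persists for
$(\tilde C,\tilde S')$ near $(C,S')$, with a continuous
$W'(\tilde C,\tilde S')$.

{\it Exchange.} The systems $W$ and $W'$ have the same charges. Terminate
each particle of $W$ at a point of $U$, and start each particle of $W'$
at a point of $U$. This gives a positive chain $Y$ whose divergence is a
balanced load $f$ on $U$. Choose an integer $n$ so that $f/(n\epsilon)$
has size less than $\delta$. Lemma~\ref{station} gives a positive chain
$Z$ with divergence $-f/(n\epsilon)$, and $\epsilon Z+Y/n$ is a process
\be
\epsilon C+W/n\to\epsilon C+W'/n .
\ee
With the same $n$, this works for every $(\tilde C,\tilde W,\tilde W')$
in an open neighbourhood $\cN$ of $(C,W,W')$, provided that $\tilde W$
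and $\tilde W'$ have the same charges.

{\it Timing.} Time translations preserve all the charges, since
$\partial_t$ commutes with every Killing vector. By Lemma~\ref{bound}(b),
choose times $\tau_1,\dots,\tau_n$ with $\tau_1>2$,
$\tau_{l+1}>\tau_l+2$ and $\psi_{\tau_l}(C,W,W')\in\cN$. By continuity,
$(C,W,S')$ has an open neighbourhood $\cN'$ of stably bound triples on
which the absorption is defined and
\be
\psi_{\tau_l}\left(\tilde C,\tilde W,W'(\tilde C,\tilde S')\right)\in\cN,
\qquad l=1,\dots,n .
\ee
Suppose that $(\tilde C,\tilde W,\tilde S')\in\cN'$, and that
$\epsilon\tilde C+\tilde W$ and $\tilde S'$ have the same charges. Then
so do $\tilde W$ and $W'(\tilde C,\tilde S')$. Perform one exchange
around each of the times $-\tau_n,\dots,-\tau_1$, and then the absorption
around $t=0$. This gives a process
\be
\epsilon\tilde C+\tilde W\to\tilde S',
\qquad\mbox{with all collisions after }-\tau_n-1 .
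\label{second}
\ee

By Lemma~\ref{bound}(b) again, choose $\tau>t_0+1$ so that
$\tilde S=\psi_{-\tau}S$ and $\tilde S'=\psi_{-\tau}S'$ are very close to
$S$ and $S'$. The emission then gives
$\tilde S\to\epsilon C+\tilde W$ in the slab $|t|<1$, with
$(C,\tilde W,\tilde S')\in\cN'$. The systems $\epsilon C+\tilde W$ and
$\tilde S'$ have the same charges. Use Lemma~\ref{bound}(b) once more to
find $\tau'>\tau_n+2$ with
$\psi_{-\tau'}(C,\tilde W,\tilde S')\in\cN'$. Apply (\ref{second}) to
this triple and translate by $\tau'$. We obtain
$\epsilon C+\tilde W\to\tilde S'$ with all collisions after $t=1$, so
this process can follow the emission. Translating the combined process by
$\tau$ gives $S\to S'$ with all collisions after $\tau-1>t_0$.\qed

\end{document}
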